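\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\topp}{top}
\DeclareMathOperator{\lin}{lin}

\title{Flags and mixing on the Stone-{\v C}ech boundary of $\SL(3,\zz)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bassi and R{\u a}dulescu proved that a Radon measure on the Stone-{\v C}ech boundary of $\SL(3,\zz)$, quasi-invariant under left and right translations, splits into a tempered part and a part whose matrix coefficients vanish when both variables diverge. We give a short proof, based on a single map to the projective plane and on the remark that a boundary point lying over a rational line determines a flag. The proof gives more: the coefficients vanish as soon as one of the two variables diverges. It follows that the left-right representation in the Calkin algebra is continuous for the norm of $C^*_{c_0}(\SL(3,\zz)\times\SL(3,\zz))$.
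\end{abstract}
\tableofcontents

\section{Introduction}
A countable group $\Gamma$ has the Akemann-Ostrand property if the left-right representation of $\Gamma\times\Gamma$ on $l^2(\Gamma)$ is tempered modulo the compact operators. The property was discovered for free groups (\cite{AkOs}), and it is at the basis of the work of Skandalis on $K$-nuclearity (\cite{Sk}) and of Ozawa on solidity (\cite{Oz1}). For $\Gamma=\SL(3,\zz)$, Bassi and R{\u a}dulescu obtained a weak form of it (\cite{BaRa} Theorem 5.2): each quasi-invariant Radon measure on the Stone-{\v C}ech boundary $\partial_\beta\Gamma$ is the sum of two mutually singular ones, the first with tempered Koopman representation, the second with coefficients tending to zero along $(g_n,h_n)$ whenever both $g_n$ and $h_n$ diverge. Their passage from boundary measures to the Calkin algebra, by means of ultraproducts, was developed further in \cite{Ba1} and \cite{Ba2}, but we know of no other proof of the decomposition itself. The purpose of this note is to give a short one.

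We keep the general plan of \cite{BaRa}: a boundary point $\omega$ is studied through the matrix $a(\omega)=\lim_{x\to\omega}x/\|x\|$, measures are sorted according to the mass they give to linear conditions, and rational subspaces are separated from irrational ones. Two steps account for most of the length of that paper. One is a case by case description of the limits of $g_nmh_n$ for $m$ of rank $2$ (\cite{BaRa} Section 4.1). The other is the construction of approximately equivariant means for products of parabolic subgroups (\cite{BaRa} Sections 4.2 and 4.4). Neither is needed here. Up to inversion $a(\omega)$ has rank $1$, and its range $p(\omega)$ is a point of the projective plane which is not moved by right translations. The decay of coefficients is then an instance of Furstenberg's argument on limits of projective transformations (\cite{Fu}, see also \cite{Zi} Section 3.2). As for temperedness, it suffices to attach to $\omega$ a flag, or a probability measure on flags, which follows the translations on one side and ignores those on the other. In the critical case, where $p(\omega)$ is spanned by an integer vector $v$, the inequality $\|x^{-1}v\|\geq1$ forces the limit direction of $x^{-1}v$ into the plane $\ker a(\omega)$, and this is the required flag. This observation is the main new point. It uses no assumption on $\ker a(\omega)$, which is why we obtain decay when only one of $g_n$, $h_n$ diverges.

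No result of \cite{BaRa} is used. Apart from basic facts on amenable groups and weak containment, the decomposition relies only on the amenability of the action of $\SL(3,\zz)$ on the flag manifold.

Section \ref{s2} fixes the notation and contains the criterion for temperedness. The map $p$ is introduced in Section \ref{s3}. In Section \ref{s4} we treat in turn the top-dimensional, the rational and the irrational part of the boundary. These are put together in Section \ref{s5}, where we also discuss the Calkin representation and the groups $\SL(n,\zz)$ with $n\geq4$.

\section{Preliminaries}
\label{s2}
Throughout, $\Gamma=\SL(3,\zz)$ and $X=\partial_\beta\Gamma=\beta\Gamma\setminus\Gamma$, with the action $(g,h)\omega=g\omega h^{-1}$ of $\Gamma\times\Gamma$. Invariance of subsets of $X$ refers to this action. If $f$ maps $\Gamma$ into a compact Hausdorff space, $\lim_{x\to\omega}f(x)$ is the value at $\omega$ of its continuous extension to $\beta\Gamma$. We write $\Prob(\cdot)$ for spaces of probability measures.

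\subsection{Koopman representations and covariant pairs}
\label{pairs}
A unitary representation is \textit{tempered} if it is weakly contained in the regular representation $\lambda$, that is, if it factors through the reduced $C^*$-algebra. As in \cite{BaRa}, $c_0'$ is the ideal of bounded functions on $\Gamma\times\Gamma$ which tend to zero along $(g_n,h_n)$ whenever both $g_n\to\infty$ and $h_n\to\infty$. It contains $c_0=c_0(\Gamma\times\Gamma)$. For $I=c_0$ or $c_0'$, an \textit{$I$-representation} is one whose matrix coefficients lie in $I$; since $I$ is norm closed, it is equivalent to ask this for a dense set of vectors. The supremum of the norms in all $I$-representations is a norm $\|\cdot\|_I$ on the group ring, with completion $C^*_I(\Gamma\times\Gamma)$ (\cite{BrGu}).

The following notion lets us treat Koopman representations and the Calkin representation at the same time.

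\begin{defn}
A \textit{covariant pair} $(\pi,E)$ consists of a unitary representation $\pi$ of $\Gamma\times\Gamma$ on a Hilbert space $H$ and a projection-valued Borel measure $E$ on $X$, acting on $H$, such that
\begin{itemize}
\item[(i)] $\pi(\gamma)E(A)\pi(\gamma)^*=E(\gamma A)$ for all $\gamma\in\Gamma\times\Gamma$ and all Borel sets $A$;
\item[(ii)] some finite Borel measure $\mu$ \textit{dominates} $E$, i.e. $\mu(A)=0$ implies $E(A)=0$.
\end{itemize}
For $\xi\in H$ we let $\mu_\xi(A)=\|E(A)\xi\|^2$. For an invariant Borel set $Y$ we let $\pi_Y$ be the subrepresentation of $\pi$ on $H_Y=E(Y)H$.
\end{defn}

A quasi-invariant Radon measure $\mu$ on $X$ is finite, because $X$ is compact. Its Koopman representation $\pi_\mu(\gamma)\xi=(d\gamma\mu/d\mu)^{1/2}\,\xi\circ\gamma^{-1}$ on $L^2(\mu)$, together with multiplication by characteristic functions, is thus a covariant pair.

We shall use two symmetries. Inversion and transposition extend to involutive homeomorphisms $\omega\mapsto\omega^{-1}$ and $\omega\mapsto{}^t\omega$ of $X$. If $\theta$ is one of them, then $\theta(\gamma\omega)=\alpha(\gamma)\theta(\omega)$, where $\alpha$ is the automorphism $(g,h)\mapsto(h,g)$, respectively $(g,h)\mapsto({}^th^{-1},{}^tg^{-1})$. So from $(\pi,E)$ we get a new covariant pair $(\pi\circ\alpha,E\circ\theta)$, the \textit{inverted}, respectively \textit{transposed}, pair. Composition with an automorphism preserves both tempered representations and $c_0$-representations.

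\subsection{Flags and temperedness}
Lines and planes are linear subspaces of $\rr^3$. Let $\pp^2$ be the space of lines and $\Fl$ the compact space of flags $(u,W)$, where $u$ is a line contained in the plane $W$. Since $\Gamma$ is discrete in $\SL(3,\rr)$ and $\Fl$ is the quotient of $\SL(3,\rr)$ by a closed solvable subgroup, the action of $\Gamma$ on $\Fl$ is amenable (\cite{BrOz} Section 5.4). This means that there are continuous maps $m_n:\Fl\to\Prob(\Gamma)$ with
\begin{equation}
\label{amen}
\epsilon_n(g):=\sup_{z}\|m_n(gz)-g\,m_n(z)\|_1\longrightarrow0\qquad\mbox{for every }g\in\Gamma.
\end{equation}
We identify flags with Dirac measures and extend $m_n$ to $\Prob(\Fl)$ by $m_n(\nu)=\int m_n\,d\nu$. By convexity, the supremum in (\ref{amen}) is unchanged if $z$ ranges over $\Prob(\Fl)$.

The next lemma is a Borel version of an argument of Ozawa (cf. \cite{Oz2} Section 4, \cite{BrOz} Proposition 15.2.3), followed by the usual passage from amenability to temperedness (cf. \cite{Ku}, \cite{An}).

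\begin{lem}
\label{flag}
Let $Y\subset X$ be an invariant Borel set and $\kappa:Y\to\Prob(\Fl)$ a Borel map. Suppose that one of the identities
\begin{equation*}
\mathrm{(L)}\quad\kappa(g\omega h^{-1})=g\,\kappa(\omega),\qquad\qquad\mathrm{(R)}\quad\kappa(g\omega h^{-1})=h\,\kappa(\omega)
\end{equation*}
holds for all $g,h\in\Gamma$ and $\omega\in Y$. Then $\pi_Y$ is tempered for every covariant pair.
\end{lem}
\begin{proof}
Passing to the inverted pair exchanges the two cases, so we assume (L). Fix $z_0\in\Fl$ and let $r(\omega)=\lim_{x\to\omega}x^{-1}z_0$. The map $r:X\to\Fl$ is continuous and $r(\omega h^{-1})=h\,r(\omega)$. For $\omega\in Y$ define $M_n^\omega\in\Prob(\Gamma\times\Gamma)$ by
\begin{equation*}
M_n^\omega(s,t)=m_n(\kappa(\omega))(s)\cdot m_n(r(s^{-1}\omega))(t).
\end{equation*}
This is a Borel function of $\omega$, and for $\gamma=(g,h)$ we have
\begin{equation*}
M_n^{\gamma\omega}(gs,ht)=m_n(g\,\kappa(\omega))(gs)\cdot m_n(h\,r(s^{-1}\omega))(ht).
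\end{equation*}
Compare the two products one factor at a time, summing first over $t$ and then over $s$. By (\ref{amen}) we get $\|M_n^{\gamma\omega}-\gamma M_n^\omega\|_1\leq\epsilon_n(g)+\epsilon_n(h)$.

Put $f_{n,\sigma}(\omega)=M_n^\omega(\sigma)^{1/2}$ for $\sigma\in\Gamma\times\Gamma$. Since $\sum_\sigma f_{n,\sigma}^2=1$ on $Y$, the formula $V_n\xi=\sum_\sigma\delta_\sigma\otimes(\int_Yf_{n,\sigma}\,dE)\xi$ defines an isometry $H_Y\to l^2(\Gamma\times\Gamma)\otimes H_Y$. Covariance and the inequality $|\sqrt b-\sqrt c|^2\leq|b-c|$ give
\begin{equation*}
\begin{split}
\|V_n\pi_Y(\gamma)\xi-(\lambda\otimes\pi_Y)(\gamma)V_n\xi\|^2&=\int_Y\sum_\sigma|f_{n,\gamma\sigma}(\gamma\omega)-f_{n,\sigma}(\omega)|^2\,d\mu_\xi(\omega)\\
&\leq(\epsilon_n(g)+\epsilon_n(h))\|\xi\|^2.
\end{split}
\end{equation*}
Hence $\langle(\lambda\otimes\pi_Y)(\gamma)V_n\xi,V_n\xi\rangle\to\langle\pi_Y(\gamma)\xi,\xi\rangle$. So $\pi_Y$ is weakly contained in $\lambda\otimes\pi_Y$, which is a multiple of $\lambda$ by Fell's absorption principle.
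\end{proof}

\section{The rank one part of the boundary}
\label{s3}
In this section we single out the part of $X$ on which all the work takes place. Using the operator norm, let
\begin{equation*}
a(\omega)=\lim_{x\to\omega}\frac{x}{\|x\|}\qquad(\omega\in X).
\end{equation*}
This matrix has norm one and depends continuously on $\omega$, and $a(g\omega h^{-1})$ is a positive multiple of $g\,a(\omega)h^{-1}$. Therefore
\begin{equation*}
X_1=\{\omega\in X\;|\;\rank a(\omega)=1\}
\end{equation*}
is closed and invariant. It is also stable under transposition, as $a({}^t\omega)={}^ta(\omega)$.

\begin{lem}
\label{cover}
$X=X_1\cup X_1^{-1}$.
\end{lem}
\begin{proof}
Bounded subsets of $\Gamma$ are finite, so $\|x\|$ and $\|x^{-1}\|$ tend to infinity as $x\to\omega\in X$. Thus $a(\omega)a(\omega^{-1})=\lim_{x\to\omega}xx^{-1}/(\|x\|\|x^{-1}\|)=0$. The ranks of these two non-zero matrices then add up to at most $3$, and one of them equals $1$.
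\end{proof}

On $X_1$ the line $p(\omega)=\ran a(\omega)$ and the plane $k(\omega)=\ker a(\omega)$ depend continuously on $\omega$ and satisfy
\begin{equation}
\label{equiv}
p(g\omega h^{-1})=g\,p(\omega),\qquad k(g\omega h^{-1})=h\,k(\omega).
\end{equation}

\section{Linear sets and their complements}
\label{s4}
We now fix a covariant pair $(\pi,E)$ and divide $X_1$ according to the position of $p(\omega)$. The terminology is adapted from \cite{BaRa}.

\begin{defn}
The \textit{linear set} of a plane $W$ is $L_W=\{\omega\in X_1\;|\;p(\omega)\subset W\}$. An invariant Borel set $Z\subset X_1$ is \textit{top-dimensional} if $E(Z\cap L_W)=0$ for every plane $W$. A line is \textit{rational} if it is spanned by a vector of $\zz^3$, and \textit{irrational} otherwise. The \textit{rational part} of $X_1$ is the invariant Borel set $R=\{\omega\in X_1\;|\;p(\omega)\mbox{ is rational}\}$.
\end{defn}

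\subsection{The top-dimensional part}
Here we use Furstenberg's observation that a diverging sequence of projective transformations has a subsequence which pushes the complement of one proper subspace towards another (\cite{Fu}).

\begin{prop}
\label{top}
Let $Z$ be top-dimensional and $\xi,\eta\in H_Z$. If $\gamma_n=(g_n,h_n)$ with $g_n\to\infty$ and $h_n$ arbitrary, then $\langle\pi(\gamma_n)\xi,\eta\rangle\to0$.
\end{prop}
\begin{proof}
By passing to subsequences we may assume that $g_n/\|g_n\|$ converges to a matrix $c$. We have $c\neq0$ and $\det c=\lim\|g_n\|^{-3}=0$, so each of $\ker c$ and $\ran c$ is contained in a plane.

Let $\epsilon>0$. The closed set $\pp(\ran c)\subset\pp^2$ is null for $p_*\mu_\eta$, hence it has an open neighbourhood $U$ with $\mu_\eta(p^{-1}(U))<\epsilon^2$. Setting $A=X_1\setminus p^{-1}(U)$, we have $\|\eta-E(A)\eta\|<\epsilon$. For $\mu_\xi$-almost every $\omega$ the line $p(\omega)$ is not contained in $\ker c$, and then $g_np(\omega)\to c\,p(\omega)\in U$. By (\ref{equiv}) and dominated convergence,
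\begin{equation*}
\|E(A)\pi(\gamma_n)\xi\|^2=\mu_\xi(\gamma_n^{-1}A)=\mu_\xi(\{\omega\in X_1\;|\;g_np(\omega)\notin U\})\longrightarrow0.
\end{equation*}
It follows that $\limsup_n|\langle\pi(\gamma_n)\xi,\eta\rangle|\leq\epsilon\|\xi\|$.
\end{proof}

\subsection{The rational part}
A rational line on the left produces a flag on the right.

\begin{prop}
\label{rat}
The representation $\pi_R$ is tempered.
\end{prop}
\begin{proof}
For $\omega\in R$ let $q(\omega)=\lim_{x\to\omega}x^{-1}p(\omega)\in\pp^2$. The map $q$ is Borel, being continuous on each of the countably many closed sets $p^{-1}(u)$ with $u$ rational. By (\ref{equiv}),
\begin{equation*}
q(g\omega h^{-1})=\lim_{x\to\omega}(gxh^{-1})^{-1}g\,p(\omega)=h\,q(\omega).
\end{equation*}
Let $v\in\zz^3$ span $p(\omega)$. Then $q(\omega)$ is spanned by $w=\lim_{x\to\omega}x^{-1}v/\|x^{-1}v\|$. Since $x^{-1}v$ is a non-zero integer vector, its norm is at least $1$, and so
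\begin{equation*}
a(\omega)w=\lim_{x\to\omega}\frac{v}{\|x\|\,\|x^{-1}v\|}=0.
\end{equation*}
Thus $\kappa(\omega)=(q(\omega),k(\omega))$ is a flag, and $\kappa$ satisfies condition (R) of Lemma \ref{flag}.
\end{proof}

\subsection{The irrational part}
On the rest of a countable union of linear sets we find flags on the left. We need the amenability of the stabilizers of irrational lines, which was noticed in \cite{BaRa} Proposition 4.14 and can be seen as follows.

\begin{lem}
\label{stab}
The stabilizer $\Gamma_u$ of an irrational line $u$ is solvable. In particular it fixes a point of $\Prob(\Fl)$.
\end{lem}
\begin{proof}
The group $\Gamma_u$ acts on $u$ by scalars, so its commutator subgroup $D$ fixes $u$ pointwise. The space of $D$-fixed vectors is defined by rational equations, so it cannot be equal to $u$, and therefore it contains a plane. In a basis whose first two vectors span this plane, the elements of $D$ have the form $\left(\begin{smallmatrix}1&0&*\\0&1&*\\0&0&1\end{smallmatrix}\right)$. Hence $D$ is abelian.
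\end{proof}

\begin{prop}
\label{lin}
Let $\W$ be a countable $\Gamma$-invariant set of planes and let $Y=\bigcup_{W\in\W}L_W$. Then $\pi_Y$ is tempered.
\end{prop}
\begin{proof}
By Proposition \ref{rat} we only have to consider $Y\setminus R=p^{-1}(S)$, where $S$ is the set of irrational lines contained in some plane of $\W$. It is enough to find a $\Gamma$-equivariant Borel map $\nu:S\to\Prob(\Fl)$, for then $\nu\circ p$ satisfies condition (L) of Lemma \ref{flag}.

If $u\in S$ lies in exactly one plane $W\in\W$, let $\nu(u)$ be the flag $(u,W)$. The other lines of $S$ are intersections of two planes of $\W$, so they form a countable $\Gamma$-invariant set. In each orbit of this set choose a line $u$, choose a $\Gamma_u$-fixed measure $\nu(u)$ by Lemma \ref{stab}, and put $\nu(gu)=g\,\nu(u)$. The map $\nu$ is well defined and equivariant. It is Borel, since $S$ is a countable union of Borel sets on which it is continuous.
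\end{proof}

\section{Statement and proof of the result}
\label{s5}
We first combine Propositions \ref{top} and \ref{lin} for an arbitrary covariant pair, and then specialize to measures and to the Calkin algebra.

\begin{prop}
\label{split}
For every covariant pair $(\pi,E)$ there is an invariant Borel set $Y\subset X$ such that $\pi_Y$ is tempered and $\pi_{X\setminus Y}$ is a $c_0$-representation.
\end{prop}
\begin{proof}
Suppose first that $E(X_1)=1$, and let $\mu$ dominate $E$. Choose a countable set of planes $\W$ for which $Y'=\bigcup_{W\in\W}L_W$ has the largest possible $\mu$-measure; the union of a maximizing sequence of such sets will do. Adding translates, we may assume that $\W$ is $\Gamma$-invariant. Then $\pi_{Y'}$ is tempered by Proposition \ref{lin}. By maximality $\mu(L_W\setminus Y')=0$ for every plane $W$, so $X_1\setminus Y'$ is top-dimensional. By Proposition \ref{top} the coefficients of $\pi_{X\setminus Y'}$ tend to zero along $(g_n,h_n)$ whenever $g_n\to\infty$.

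The same argument applies to the transposed pair. Transposing back, we get an invariant Borel set $Y''$ such that $\pi_{Y''}$ is tempered and the coefficients of $\pi_{X\setminus Y''}$ tend to zero whenever $h_n\to\infty$. Let $Y=Y'\cup Y''\subset X_1$. Then $\pi_Y=\pi_{Y'}\oplus\pi_{Y''\setminus Y'}$ is tempered. Moreover $\pi_{X\setminus Y}$ is a $c_0$-representation, because a diverging sequence in $\Gamma\times\Gamma$ has a subsequence along which one coordinate diverges.

A general pair is the direct sum of its restrictions to $H_{X_1}$ and $H_{X\setminus X_1}$. The case above applies to the first summand and, by Lemma \ref{cover}, to the inverted pair of the second. If $Y_1$ and $Y_2$ are the sets so obtained, take $Y=Y_1\cup(Y_2^{-1}\setminus X_1)$.
\end{proof}

The following is Theorem 5.2 of \cite{BaRa}, with $c_0$ in place of $c'_0$. The assertions on centralizers are deduced along the same lines as there.

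\begin{thm}
\label{main}
Let $\mu$ be a Radon measure on $\partial_\beta\SL(3,\zz)$, quasi-invariant under $\SL(3,\zz)\times\SL(3,\zz)$. Then $\mu=\mu_{\topp}+\mu_{\lin}$ for mutually singular quasi-invariant Radon measures $\mu_{\topp}$ and $\mu_{\lin}$ such that
\begin{itemize}
\item[-] $\pi_{\mu_{\topp}}$ is a $c_0$-representation, and hence a $c_0'$-representation;
\item[-] $\pi_{\mu_{\lin}}$ is tempered.
\end{itemize}
In any countable group for which such decompositions exist, even with $c_0'$ in place of $c_0$, infinite subsets have amenable centralizers. This applies to $\SL(3,\zz)$, while both properties fail for $\SL(n,\zz)$ when $n\geq4$.
\end{thm}
\begin{proof}
Apply Proposition \ref{split} to the Koopman pair of $\mu$, and let $\mu_{\lin}$ and $\mu_{\topp}$ be the restrictions of $\mu$ to $Y$ and $X\setminus Y$. They are Radon, quasi-invariant and mutually singular, and their Koopman representations are $\pi_Y$ and $\pi_{X\setminus Y}$.

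Now let $\Lambda$ be a countable group admitting such decompositions, and let $C$ be the centralizer of an infinite set $A\subset\Lambda$. Pick $\omega\in\partial_\beta\Lambda$ in the closure of $A$; it is fixed by $(c,c)$ for every $c\in C$. Let $\mu$ be a probability measure carried by the $\Lambda\times\Lambda$-orbit of $\omega$ and giving positive mass to each of its points. It is Radon and quasi-invariant. One of $\mu_{\topp}$, $\mu_{\lin}$ has an atom at $\omega$, and in the corresponding Koopman representation the characteristic function of $\{\omega\}$ is a non-zero vector fixed by all the $(c,c)$. In the first case $C$ is finite. In the second case the trivial representation of $C$ is tempered. In both cases $C$ is amenable.

Finally, for $n\geq4$ the non-amenable group
\begin{equation}
\label{group}
K=\left\{\begin{pmatrix}1&0&0\\0&g&v\\0&0&1\end{pmatrix}\;\middle|\;g\in\SL(2,\zz),\ v\in\zz^2\right\}\subset\SL(4,\zz)\subset\SL(n,\zz)
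\end{equation}
commutes with all the elementary matrices $1+je_{1,4}$, $j\in\zz$.
\end{proof}

We also recover Corollary 5.3 of \cite{BaRa}, where the first assertion below is proved for $c'_0$ and the second for $n\geq5$. Denote by $\pi_{\mathcal C}$ the left-right representation in the Calkin algebra.

\begin{cor}
For $\Gamma=\SL(3,\zz)$ the representation $\pi_{\mathcal C}$ factors through $C^*_{c_0}(\Gamma\times\Gamma)$, hence through $C^*_{c'_0}(\Gamma\times\Gamma)$. Neither factorization holds for $\SL(n,\zz)$ with $n\geq4$.
\end{cor}
\begin{proof}
Let $B$ be the $C^*$-subalgebra of the Calkin algebra generated by $\pi_{\mathcal C}(\Gamma\times\Gamma)$ and $C(X)=l^\infty(\Gamma)/c_0(\Gamma)$. Let $\rho$ be a representation of $B$ with cyclic vector $\xi$, let $\pi=\rho\circ\pi_{\mathcal C}$, and let $E$ be the regular spectral measure of $\rho|_{C(X)}$. The relation $\pi(\gamma)\rho(f)\pi(\gamma)^*=\rho(f\circ\gamma^{-1})$ and the uniqueness of $E$ give covariance. The vectors $\rho(f)\pi(\gamma)\xi$ span a dense subspace, so $E$ is dominated by $\sum_j2^{-j}\mu_{\pi(\gamma_j)\xi}$, where $(\gamma_j)$ enumerates $\Gamma\times\Gamma$. As $\lambda$ is a $c_0$-representation, Proposition \ref{split} yields $\|\pi(y)\|\leq\|y\|_{c_0}$ for $y$ in the group ring. Taking the supremum over $\rho$ we get $\|\pi_{\mathcal C}(y)\|\leq\|y\|_{c_0}\leq\|y\|_{c_0'}$.

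Let $n\geq4$ and let $K\simeq\zz^2\rtimes\SL(2,\zz)$ be as in (\ref{group}). The pair $(K,\zz^2)$ has property (T) (\cite{BHV} Theorem 4.2.2): there are a finite set $T\subset K$, which we take to contain $1$, and $0<\delta<1$ such that, in any unitary representation of $K$ without non-zero $\zz^2$-fixed vectors, every unit vector is moved by at least $\delta$ by some element of $T$. This applies to $c\mapsto\pi(c,c)$ for every $c_0'$-representation $\pi$. By the parallelogram law, $y=\sum_{c\in T}(c,c)$ satisfies
\begin{equation*}
\|y\|_{c_0'}\leq|T|-2+\sqrt{4-\delta^2}<|T|.
\end{equation*}
On the other hand $y$ acts as the scalar $|T|$ on the infinitely many basis vectors $\delta_{1+je_{1,4}}$ of $l^2(\SL(n,\zz))$, so $\|\pi_{\mathcal C}(y)\|=|T|$.
\end{proof}

\end{document}
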